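# SMALLEST TRIANGLES, ONE AT A TIME

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Take $n$ independent points from a planar density, and multiply by $n^3$ the areas of the triangles they span. Grimmett and Janson showed, under weak conditions, that these numbers converge to a Poisson process, that all positive moments of the least of them converge, and that the number of small triangles obeys an explicit total-variation estimate. We give a short, self-contained proof of all three statements. The first and third come from one telescoping sum, and the second from cutting the sample in half. Neither Stein's method nor a correlation inequality is needed.

## 1. The problem

Scatter $n$ independent points over the plane with a common distribution $\mu$, and ask for the least area of a triangle spanned by three of them. For uniform points in a square, Jiang, Li, and Vitányi [9] showed that its mean has order $n^{-3}$. Grimmett and Janson [7] found the limit law of all the smallest areas, for a wide class of $\mu$, together with convergence of moments and an error bound. Our purpose is to give a simpler proof of their main theorem, which is Theorem 2.2 both there and here.

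The proof in [7] rests on four outside results: the Chen–Stein bound for dissociated variables [2], [3], a convergence criterion for point processes, a form of Suen's correlation inequality [8], and the Lebesgue differentiation theorem. Poisson limits of this kind go back to Silverman and Brown [14]. Later general theorems of Schulte and Thäle [12], [13], and of Decreusefond, Schulte, and Thäle [5], offer other routes to the limit process, again through Stein's method.

We use none of these results. There are three elementary steps.

First, we replace the triangles one at a time by independent Poisson processes. The resulting telescoping sum controls both the process of small areas and their number. For the number, it loses a factor $\log n$ against the Chen–Stein bound, but the theorem has a logarithm to spare. The logarithm in [7] comes from pairs of triangles with a common side, and these are fewer, by a factor of order $n$, than pairs with a common vertex. Counting the two kinds separately recovers the full estimate.

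Secondly, the smallest triangle of the sample is no larger than the smallest triangle of either half. This turns tightness into boundedness of moments, so no exponential tail estimate is required.

Thirdly, the density of the area of one triangle is continuous, because translation is continuous in $L^1$. Its value at zero determines the limiting intensity.

The replacement method is Lindeberg's [11]. Telescoping arguments for Poisson approximation appear in Le Cam [10] and, for dependent variables, in Chazottes and Collet [4]. Lemma 3.1 is a standard smoothing estimate; compare [6]. The inequalities of Theorem 3.2 are known, in stronger forms, by Stein's method [1], [2], [5]. From [7] we borrow, and prove again, the polar substitution, the estimate for two triangles with a common side, and the use of disjoint triangles to obtain integrability. What we add is the observation that plain replacement suffices at full strength, together with the second and third steps.

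The results are stated in Section 2. Section 3 contains the probabilistic arguments and Section 4 the geometry. They are combined in Section 5, where we also show that the limit theorems hold without the assumption in [7] that the density is bounded.

## 2. Notation and results

Let $\mu$ have a Borel density $f$ on $\mathbb R^2$, and let $\mathbf X,\mathbf Y,\mathbf Z,\mathbf X_1,\mathbf X_2,\dots$ be independent with law $\mu$. Write $\Delta$ for the area of the triangle $\mathbf{XYZ}$, and $\Delta_1^n\le\Delta_2^n\le\cdots$ for the areas of the $\binom n3$ triangles spanned by $\mathbf X_1,\dots,\mathbf X_n$. For $\alpha>0$, put

$$T^n(\alpha)=|\{k:n^3\Delta_k^n\le\alpha\}|,\qquad \lambda^n(\alpha)=\mathbb E\,T^n(\alpha).$$

The total-variation distance between two random elements is $d_{\rm TV}(V,W)=\sup_E|\mathbb P(V\in E)-\mathbb P(W\in E)|$. We write $\mathrm{Po}(\gamma)$ for a Poisson variable with mean $\gamma$.

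Regard $\mathbb R^2$ as the complex plane. For $r\in\mathbb R$ and $0\le\theta<\pi$, let

$$\tau_\theta(\mathbf x)=\mathbf x\cdot(\cos\theta,\sin\theta),\qquad f_{r,\theta}=\int_{-\infty}^\infty f\big((r+it)e^{i\theta}\big)\,dt .$$

Thus $f_{r,\theta}$ is the integral of $f$ over the line $\{\tau_\theta=r\}$, and $r\mapsto f_{r,\theta}$ is a density for $\tau_\theta(\mathbf X)$. Let $(R,\Theta)$ be the parameters of the line through $\mathbf X$ and $\mathbf Y$. The hypotheses of [7] are these.

(A1) *For some $M<\infty$, we have $f\le M$ everywhere.*

(A2) *For some $N<\infty$, we have $f_{r,\theta}\le N$ for every $r$ and $\theta$.*

The first theorem concerns a single triangle. It shows where the constant of [7] comes from.

**Theorem 2.1.** *Under* (A2), *the area $\Delta$ has a continuous density $\rho$ on $[0,\infty)$. Moreover $\rho(0)=6\kappa$, where*

$$\kappa=\frac23\,\mathbb E\left(\frac{f_{R,\Theta}}{|\mathbf X-\mathbf Y|}\right)=\frac23\int_0^\pi\!\!\int_{-\infty}^\infty f_{r,\theta}^3\,dr\,d\theta\in(0,\infty).\tag{2.1}$$

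Here is the main theorem. Part (a) is stated for total variation, which is stronger than the convergence asserted in [7].

**Theorem 2.2** (Grimmett and Janson). *Suppose that $f$ satisfies* (A1) *and* (A2).

(a) *On every interval $[0,\alpha]$, the point process $\{n^3\Delta_k^n:k\ge1\}$ converges in total variation to a Poisson process of constant intensity $\kappa$. Hence it converges weakly on bounded intervals and vaguely on $[0,\infty)$, and $n^3\Delta_1^n$ converges weakly to the exponential law with parameter $\kappa$.*

(b) *If $\mathbb E|\mathbf X|^\delta<\infty$ for some $\delta>0$, then $\mathbb E\big((n^3\Delta_1^n)^q\big)\to\Gamma(q+1)\kappa^{-q}$ for every $q>0$. In particular, $\mathbb E\Delta_1^n\sim1/(\kappa n^3)$.*

(c) *For each $\alpha>0$, we have $\lambda^n(\alpha)\to\kappa\alpha$. There is a constant $A=A(\mu)$ such that, with $\lambda=\lambda^n(\alpha)$,*

$$d_{\rm TV}\big(T^n(\alpha),\mathrm{Po}(\lambda)\big)\le A\,\frac{1-e^{-\lambda}}{\lambda}\cdot\frac{\alpha^2\log(n^3/\alpha)}{n}$$

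*whenever $n\ge3$ and $0<\alpha/n^3\le1/e$.*

For example, $\kappa=2/|S|$ when $\mu$ is uniform on a convex region of area $|S|$; see [7, Theorem 2.3]. We shall not need this evaluation.

## 3. Generalities

No geometry is used in this section. We begin with the second differences of the Poisson distribution.

**Lemma 3.1.** *If $W$ is Poisson with mean $\gamma>0$, and $g$ takes values in $[0,1]$, then*

$$\big|\mathbb E\big(g(W+2)-2g(W+1)+g(W)\big)\big|\le1/\gamma.$$

*Proof.* Shifting the index of summation gives $\gamma\,\mathbb Eg(W+1)=\mathbb E(Wg(W))$ and $\gamma^2\,\mathbb Eg(W+2)=\mathbb E(W(W-1)g(W))$. The expectation in the lemma therefore equals

$$\gamma^{-2}\Big\{\mathbb E\big((W-\gamma)^2g(W)\big)-\mathbb E\big(Wg(W)\big)\Big\}.$$

Both expectations in the braces lie in $[0,\gamma]$. $\square$

Fix $n\ge3$ and $\alpha>0$, and call a triangle *small* if its area is at most $\beta=\alpha n^{-3}$. Let $p$ be the probability that a given triangle is small, and assume $p>0$. For $k=1,2$, let $p_k$ be the probability that two given triangles with exactly $k$ common vertices are both small. Put

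$$m=\binom n3,\qquad\lambda=mp,\qquad b=n^5(p^2+p_1)+n^4p_2 .$$

A *configuration* $\sigma$ is a finite sum of unit masses $\delta_a$ with $a\in[0,\alpha]$, and $|\sigma|$ is its total mass. Number the triangles $1,\dots,m$ in a fixed, non-random order. Let $\xi_j=\delta_a$ if triangle $j$ is small and has area $an^{-3}$, and let $\xi_j=0$ if it is not small. Then $\xi=\sum_j\xi_j$ is the process in Theorem 2.2(a), and $|\xi|=T^n(\alpha)$.

**Theorem 3.2.** *Let $\eta$ be a Poisson process with the same mean measure as $\xi$. Then*

(a) $d_{\rm TV}(\xi,\eta)\le b$,

(b) $d_{\rm TV}\big(T^n(\alpha),\mathrm{Po}(\lambda)\big)\le 3b\,\lambda^{-1}\log n$.

*Proof.* For a function $H$ of configurations, write $D_aH(\sigma)=H(\sigma+\delta_a)-H(\sigma)$. If $|D_aD_{a'}H|\le c$ for all $a,a'$, then any configurations $\phi,\nu,\sigma$ satisfy

$$\left|H(\phi+\nu+\sigma)-H(\phi+\nu)-\int D_aH(\phi)\,\sigma(da)\right|\le c\left\{|\nu||\sigma|+\binom{|\sigma|}2\right\}.\tag{3.1}$$

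To see this, add the points of $\sigma$ to $\phi+\nu$ in turn. If the $l$th point is $a$, the increment it causes differs from $D_aH(\phi)$ by at most $c(|\nu|+l-1)$.

Write $\eta=\eta_1+\dots+\eta_m$, where the $\eta_j$ are Poisson processes with the mean measure of $\xi_1$, independent of each other and of the sample. Let $h$ be a measurable function of configurations with values in $[0,1]$, and set

$$\zeta_j=\xi_1+\dots+\xi_{j-1},\qquad H_j(\sigma)=\mathbb E\,h(\sigma+\eta_{j+1}+\dots+\eta_m).$$

Replacing one summand at a time, we obtain

$$\mathbb Eh(\xi)-\mathbb Eh(\eta)=\sum_{j=1}^m\big\{\mathbb EH_j(\zeta_j+\xi_j)-\mathbb EH_j(\zeta_j+\eta_j)\big\}.\tag{3.2}$$

Fix $j$, and let $c_j$ be a uniform bound for $|D_aD_{a'}H_j|$. Split $\zeta_j=\phi+\nu$, where $\phi$ comes from the triangles having no vertex in common with triangle $j$, and $\nu$ from the others. Apply (3.1) to $H_j$, once with $\sigma=\xi_j$ and once with $\sigma=\eta_j$. Each of these is independent of $\phi$, and they have the same mean measure. The two integrals therefore have equal expectations, and cancel. Since $|\xi_j|\le1$, while $|\eta_j|$ is $\mathrm{Po}(p)$ and independent of $\nu$, the $j$th term of (3.2) has modulus at most

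$$c_j\big\{\mathbb E(|\nu||\xi_j|)+p\,\mathbb E|\nu|+\tfrac12p^2\big\}.$$

At most $\frac32n^2$ triangles, itself included, share a vertex with triangle $j$, and at most $3n$ share two. So the last expression in braces is at most $\frac32n^2(p_1+p^2)+3np_2\le b/(2m)$, and

$$|\mathbb Eh(\xi)-\mathbb Eh(\eta)|\le\frac b{2m}\sum_{j=1}^mc_j .\tag{3.3}$$

As $0\le H_j\le1$, we may always take $c_j=2$. This proves (a).

If $h(\sigma)$ depends only on $|\sigma|$, Lemma 3.1 allows $c_j=1/((m-j)p)$ for $j<m$. Then

$$\sum_{j=1}^mc_j\le2+\frac{1+\log m}p\le\frac{6\log n}p,$$

and (3.3) gives (b). $\square$

We turn to the moments of $U_n=n^3\Delta_1^n$.

**Theorem 3.3.** *If $(U_n)_{n\ge3}$ is tight, and $\mathbb E\Delta^\delta<\infty$ for some $\delta>0$, then $\limsup_n\mathbb E(U_n^q)<\infty$ for every $q>0$.*

*Proof.* Put $u_n=\mathbb E(U_n^q)$, and fix an integer $k\ge q/\delta$. For $n\ge3k$ there are $k$ triangles with disjoint vertex sets, so $\mathbb E\big((\Delta_1^n)^{k\delta}\big)\le(\mathbb E\Delta^\delta)^k$ and $u_n$ is finite. By tightness, choose $K$ such that $\mathbb P(U_n>K)\le\frac12\,27^{-q}$ for all $n\geq 3$.

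Let $n\ge6k$ and $l=\lfloor n/2\rfloor$. Two disjoint sets of $l$ sample points yield independent copies $U',U''$ of $U_l$. Since $n\le3l$, we have $U_n\le27\min\{U',U''\}$. Also,

$$\min\{U',U''\}^q\le K^q+(U')^q\,1_{\{U''>K\}}.$$

Taking expectations,

$$u_n\le(27K)^q+\tfrac12u_{\lfloor n/2\rfloor}.$$

By induction, $u_n\le\max\{2(27K)^q,u_{3k},\dots,u_{6k-1}\}$ for all $n\ge3k$. $\square$

## 4. One triangle, and two

We assume (A2) throughout this section.

*Proof of Theorem 2.1.* Write $\mathbf y\ne\mathbf x$ as $\mathbf y=\mathbf x+ite^{i\theta}$, with $t\in\mathbb R\setminus\{0\}$ and $0\le\theta<\pi$. Then $|\mathbf x-\mathbf y|=|t|$ and $d\mathbf y=|t|\,dt\,d\theta$. The signed area of the triangle $\mathbf{xyZ}$ is $\frac12t\big(\tau_\theta(\mathbf Z)-\tau_\theta(\mathbf x)\big)$, whose density at $a\in\mathbb R$ is

$$\frac2{|t|}\,f_{\tau_\theta(\mathbf x)+2a/t,\,\theta}\le\frac{2N}{|\mathbf x-\mathbf y|}.\tag{4.1}$$

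When we integrate against $f(\mathbf y)\,d\mathbf y$, the factor $|t|$ cancels. Thus the signed area of $\mathbf{xYZ}$ has density

$$2\int_0^\pi\!\!\int_{-\infty}^\infty f(\mathbf x+ite^{i\theta})\,f_{\tau_\theta(\mathbf x)+2a/t,\,\theta}\,dt\,d\theta\le2\pi N^2.\tag{4.2}$$

Put $F_{t,\theta}(\mathbf x)=f(\mathbf x)f(\mathbf x+ite^{i\theta})$. Integrating first over $t$, we have

$$\mathbb E\big(|\mathbf X-\mathbf Y|^{-1}\big)=\int_0^\pi\!\!\int_{-\infty}^\infty\|F_{t,\theta}\|_1\,dt\,d\theta\le\pi N.\tag{4.3}$$

Now integrate (4.2) against $f(\mathbf x)\,d\mathbf x$, and translate $\mathbf x$ by $2at^{-1}e^{i\theta}$. The signed area of $\mathbf{XYZ}$ is seen to have density

$$s(a)=2\int_0^\pi\!\!\int_{-\infty}^\infty\left\{\int_{\mathbb R^2}F_{t,\theta}\big(\mathbf x-2at^{-1}e^{i\theta}\big)\,f_{\tau_\theta(\mathbf x),\theta}\,d\mathbf x\right\}dt\,d\theta .$$

The inner integral is at most $N\|F_{t,\theta}\|_1$. It is continuous in $a$ whenever this norm is finite, because translation is continuous in $L^1$ and the second factor is bounded. By (4.3) and dominated convergence, $s$ is continuous. Hence so is the density $\rho(a)=s(a)+s(-a)$ of $\Delta$.

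By construction, $s(0)$ is the mean of the left side of (4.1) at $a=0$, namely $2\,\mathbb E(f_{R,\Theta}/|\mathbf X-\mathbf Y|)$. Computing it from (4.2) instead gives

$$s(0)=2\int_0^\pi\mathbb E\big(f_{\tau_\theta(\mathbf X),\theta}^2\big)\,d\theta=2\int_0^\pi\!\!\int_{-\infty}^\infty f_{r,\theta}^3\,dr\,d\theta .$$

This is finite by (4.2), and positive since each $r\mapsto f_{r,\theta}$ is a probability density. Thus (2.1) holds, and $\rho(0)=2s(0)=6\kappa$. $\square$

In particular $p>0$, as assumed in Section 3. From now on, $C$ denotes a constant depending only on $M$ and $N$, whose value may change at each appearance.

**Lemma 4.1.** *We have $p\le4\pi N^2\beta$ and $p_1\le(4\pi N^2\beta)^2$. If* (A1) *holds and $\beta\le1/e$, then $p_2\le C\beta^2\log(1/\beta)$.*

*Proof.* By (4.2), $\mathbb P(\Delta\le\beta\mid\mathbf X)\le4\pi N^2\beta$. This conditional probability has mean $p$ and mean square $p_1$, which gives the first two bounds.

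Similarly $p_2=\mathbb E(Q^2)$, where, by (4.1),

$$Q=\mathbb P(\Delta\le\beta\mid\mathbf X,\mathbf Y)\le\min\left\{1,\frac{4N\beta}{|\mathbf X-\mathbf Y|}\right\}.\tag{4.4}$$

Under (A1), the density of $|\mathbf X-\mathbf Y|$ at $r$ is at most $2\pi Mr$. Splitting its range at $\beta$ and at $1$, we find

$$p_2\le\pi M\beta^2+(4N\beta)^2\left(\int_\beta^1\frac{2\pi M}r\,dr+1\right)\le C\beta^2\log(1/\beta).\qquad\square$$

## 5. Proof of Theorem 2.2

Let $\alpha/n^3\le1/e$, and write $\ell=\log(n^3/\alpha)\ge1$. Lemma 4.1 gives

$$\lambda\le C\alpha,\qquad b\le C\,\frac{\alpha^2}n\left(1+\frac\ell n\right).\tag{5.1}$$

*Proof of* (a). Fix $\alpha$. By (5.1) and Theorem 3.2(a), $d_{\rm TV}(\xi,\eta)\to0$. The intensity of $\eta$ at $a\in[0,\alpha]$ is

$$\kappa_n(a)=\binom n3n^{-3}\rho(an^{-3}),$$

which tends uniformly to $\kappa$ by Theorem 2.1. Poisson processes with intensities $\kappa_n$ and $\kappa$ may be obtained from one planar Poisson process of unit intensity, by projecting the points under the two graphs. They then differ with probability at most $\int_0^\alpha|\kappa_n(a)-\kappa|\,da\to0$. This proves convergence in total variation on $[0,\alpha]$.

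Weak convergence on bounded intervals follows at once. So does vague convergence, since any finite family of compactly supported test functions depends on only one such interval. Finally, $\mathbb P(U_n>\alpha)=\mathbb P(\xi=0)\to e^{-\kappa\alpha}$. $\square$

*Proof of* (b). The determinant formula for the area gives

$$2\Delta\le|\mathbf X||\mathbf Y|+|\mathbf Y||\mathbf Z|+|\mathbf Z||\mathbf X|\le(1+|\mathbf X|)(1+|\mathbf Y|)(1+|\mathbf Z|),$$

so $\mathbb E\Delta^\delta<\infty$. The sequence $(U_n)$ is tight by (a). By Theorem 3.3 with exponent $2q$, the variables $U_n^q$ are bounded in $L^2$ from some $n$ onwards, and hence uniformly integrable. Their means therefore converge to $\Gamma(q+1)\kappa^{-q}$, the $q$th moment of the limit law. $\square$

*Proof of* (c). For fixed $\alpha$, we have $\lambda^n(\alpha)=\int_0^\alpha\kappa_n(a)\,da\to\kappa\alpha$.

Let $d=d_{\rm TV}(T^n(\alpha),\mathrm{Po}(\lambda))$. Since $(1-e^{-\lambda})/\lambda\ge1/(1+\lambda)$, it is enough to show that

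$$(1+\lambda)\,d\le C\alpha^2\ell/n .$$

If $\alpha>n$, this follows from $d\le1$ and $1+\lambda\le C\alpha$. If $\alpha\le n$, then $\log n\le\ell$. The two parts of Theorem 3.2 give $d\le b$ and $\lambda d\le3b\log n$, so, by (5.1),

$$(1+\lambda)\,d\le4b\log n\le C\,\frac{\alpha^2}n\left(\log n+\ell\,\frac{\log n}n\right)\le C\,\frac{\alpha^2\ell}n.\qquad\square$$

This completes the proof of Theorem 2.2. We close with two remarks.

First, part (b) holds also for each spacing $\Delta_{j+1}^n-\Delta_j^n$, as noted in [7]. Indeed, adding points can only decrease the $j$th smallest area. The proof of Theorem 3.3 therefore applies to $n^3\Delta_j^n$, with disjoint sets of $j+2$ points in place of disjoint triples. This gives the required uniform integrability, and (a) identifies the limit.

Secondly, *parts* (a) *and* (b) *hold under* (A2) *alone*. Condition (A1) was used only to bound the term $n^4p_2$ of $b$. In the proof of Theorem 3.2(a), any two values of $D_aH_j$ differ by at most $2$. Hence (3.1) holds with $c=2$ and with $\min\{1,|\nu|\}$ in place of $|\nu|$. Condition on the ends $\mathbf X,\mathbf Y$ of one of the three sides of triangle $j$. That triangle is then small with probability $Q$. Independently, some other triangle on the same side is small with probability at most $\min\{1,nQ\}$. So $n^4p_2$ may be replaced in Theorem 3.2(a) by

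$$n^3\,\mathbb E\big(Q\min\{1,nQ\}\big)\le\mathbb E\left(\frac{4N\alpha}{|\mathbf X-\mathbf Y|}\min\left\{1,\frac{4N\alpha}{n^2|\mathbf X-\mathbf Y|}\right\}\right),$$

where we have used (4.4). This tends to $0$ by (4.3) and dominated convergence, and the rest of the proof is unchanged.
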